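\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[boxed]{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fs}[1]{\lVert#1\rVert_F^2}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Short Proofs for Sample-Optimal\\ Low-Rank Approximation of Distance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n\times m$ distance matrix $A$ records the distances between two point sets in a metric space.
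Indyk, Vakilian, Wagner and Woodruff (COLT 2019) showed that $O((n+m)k/\epsilon)$ of its entries suffice to compute a rank-$k$ approximation with additive error $\epsilon\fs{A}$, and that this many are necessary.

We give short, self-contained proofs of both bounds, using only the singular value decomposition, Hoeffding's inequality and a net of the sphere.
The algorithm samples rows, columns and entries, and truncates one small matrix. It also repairs a step in the original analysis.
The lower bound is a single counting argument. It covers all ranks and symmetric matrices, and it no longer requires $k/\epsilon=O(n^{1/3})$.
\end{abstract}

\section{Introduction}

In low-rank approximation we are given a matrix $A$ and look for a rank-$k$ matrix that is almost as close to $A$ as its truncated singular value decomposition $A_k$. In general this requires reading most of the input, since one large entry can be hidden anywhere. The triangle inequality prevents such hiding in the following class of matrices.

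\begin{definition}[distance matrix]
We say that $A\in\R^{n\times m}$ is a \emph{distance matrix} if some points $x_1,\ldots,x_n$ and $y_1,\ldots,y_m$ of a metric space satisfy $A_{ij}=\dist(x_i,y_j)$ for all $i,j$. It is \emph{symmetric} if the two lists of points coincide.
\end{definition}

The task is to find $V\in\R^{n\times k}$ and $U\in\R^{k\times m}$ such that
\begin{equation}\label{eq:goal}
\fs{A-VU}\le\fs{A-A_k}+\epsilon\fs{A}.
\end{equation}
Bakshi and Woodruff~\cite{BW18} gave the first sublinear algorithm for it. Indyk, Vakilian, Wagner and Woodruff~\cite{IVWW19} then reduced the number of entries read to $O((n+m)k/\epsilon)$ and gave a matching lower bound. Later work obtained relative error for metrics of negative type~\cite{BCW20}, and a simple additive-error algorithm for positive semidefinite matrices that reads $O(nk/\epsilon^2)$ entries~\cite{BEMT26}. We know of no other proof of the two bounds for general metrics.

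Both proofs in~\cite{IVWW19} rest on substantial tools. The upper bound calls the algorithm of Frieze, Kannan and Vempala~\cite{FKV04} and the regression solver of Chen and Price~\cite{CP19}, which is based on linear-size spectral sparsification. The first of these is also quoted in a form that is too strong (Remark~\ref{rem:gap}). The lower bound uses the information complexity of Gap-Hamming, a direct sum theorem and sharp estimates on least singular values, and it needs separate arguments for $k=1$, for larger $k$ and for symmetric matrices. This paper proves both bounds directly.

\subsection{Our results}

The first theorem is Theorem~1.1 of~\cite{IVWW19}, with an explicit running time.

\begin{theorem}[upper bound]\label{thm:ub}
For every distance matrix $A\in\R^{n\times m}$, factors $V,U$ that satisfy~\eqref{eq:goal} with probability at least $0.99$ can be computed from $O((n+m)k/\epsilon)$ entries of $A$, in time $\tilde O((n+m)k^2/\epsilon^2)$.
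\end{theorem}

\begin{theorem}[lower bound]\label{thm:lb}
There are absolute constants $\epsilon_0,n_0>0$ for which the following holds. Let $1\le k\le m\le n$, $n\ge n_0$ and $0<\epsilon\le\epsilon_0$. Suppose a randomized adaptive algorithm achieves~\eqref{eq:goal} with probability at least $2/3$ on every $n\times m$ distance matrix. Then on some input it reads $\Omega(n\min\{k/\epsilon,m\})$ entries in expectation. If $m=n$, this remains true when the inputs are restricted to symmetric distance matrices.
\end{theorem}

For $k/\epsilon=O(m)$ the bound is $\Omega((n+m)k/\epsilon)$. This gives Theorem~1.2 of~\cite{IVWW19} without its hypothesis $k/\epsilon=O(n^{1/3})$. The proof there also takes $n$ large and $\epsilon$ small; some restriction on $\epsilon$ is needed, since for $\epsilon\ge1$ the zero matrix is a valid answer.

\subsection{Our techniques}

\paragraph{Upper bound.}
We keep the first idea of~\cite{IVWW19}: one random row and one random column bound the rest of the matrix through the triangle inequality. We use this bound entry by entry, and not only for row norms. Let $s=\Theta(k/\epsilon)$ and normalize $\norm{A}_F=1$. By the variance calculation of~\cite{FKV04}, which we include, projecting $A$ on $s$ sampled columns and $s$ sampled rows leaves an $s\times s$ matrix $M$ that still contains a good solution. A similar reduction to a small core appears in~\cite{BCW20}. We estimate $M$ from a sparse unbiased sample of the entries of $A$, in the manner of~\cite{AM07,AHK06}, and truncate the estimate to rank $k$.

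The estimate has spectral error $O(1/\sqrt s)$, and the usual perturbation bound~\cite{AM07} turns this into a loss of $O(\sqrt\epsilon)$. Our main step, Lemma~\ref{lem:trunc}, shows that to first order the only error that matters is the error between singular vectors of value at least $\sigma_k(M)/2$. There are $O(1/\sigma_k(M)^2)$ of these, so the error there is small, and the loss is $O(\epsilon)$. Splitting the spectrum near $\sigma_k$ to avoid a gap assumption is a known device~\cite{DWS17,RW20}. We have not found this particular inequality elsewhere.

\paragraph{Lower bound.}
Like~\cite{IVWW19}, we use the fact that arbitrary numbers in $[1,2]$ are distances. The hard instance there is built from unbiased bits, so the proof has to extract the optimal approximation from the noise. We instead \emph{plant} a rank-$k$ matrix, by giving the entries biases $\pm\delta$ determined by $\Theta(nk)$ hidden signs, where $\delta^2$ is a large multiple of $\epsilon$. Any valid output is then close to the planted matrix and reveals most of the signs. Each query carries only $O(\delta^2)$ bits of information, so $\Omega(nk/\delta^2)$ queries are needed.

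Planted block-sign matrices are standard in minimax bounds for matrix completion~\cite{KLT11,DPBW14}, and our last step is a $\chi^2$ form of Fano's inequality (cf.~\cite{Gun11}). The closest query lower bounds we know are those for the top eigenvector of a bounded-entry matrix~\cite{MW26,BMR26}. In particular, Menand and Waingarten~\cite{MW26} plant a rank-one bias.

\section{Preliminaries}

We write $\ip XY=\mathrm{tr}(X^TY)$, $\norm{\cdot}_2$ for the spectral norm, and $\sigma_k(G)$ for the $k$th largest singular value of $G$. A matrix is \emph{orthonormal} if its columns are. Running times count arithmetic operations, with the usual cost $O(ab\min\{a,b\})$ for the SVD of an $a\times b$ matrix.

We use the following standard facts about the SVD. The truncation $G_k$ is a closest matrix to $G$ of rank at most $k$, and $\fs{G-G_k}=\fs G-\fs{G_k}$. The norm $\norm{G_k}_F$ is the maximum of $\norm{GY}_F$, and also of $\norm{Y^TG}_F$, over orthonormal $Y$ with $k$ columns. Finally,
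\begin{equation}\label{eq:dual}
\ip N\Delta\le\sqrt{\mathrm{rank}(\Delta)}\,\norm N_2\norm\Delta_F .
\end{equation}

The next two statements are well known, and each is used in both of our proofs.

\begin{claim}\label{clm:basic}
If $X$ and $Y$ have rank at most $k$, then for every matrix $G$ of the same size,
\[ \fs{X-Y}\le2\left(\fs{G-X}-\fs{G-Y}\right)+8k\norm{G-Y}_2^2 . \]
\end{claim}
\begin{proof}
For $\Delta=X-Y$ we have $\fs\Delta=\fs{G-X}-\fs{G-Y}+2\ip{G-Y}\Delta$. By~\eqref{eq:dual}, the last term is at most $2\sqrt{2k}\norm{G-Y}_2\norm\Delta_F\le\frac12\fs\Delta+4k\norm{G-Y}_2^2$.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $Z\in\R^{n\times m}$ have independent mean-zero entries with $|Z_{ij}|\le\eta$. Let $L\in\R^{n\times a}$ and $R\in\R^{m\times b}$ be fixed orthonormal matrices. Then $\norm{L^TZR}_2\le8\eta\sqrt{a+b}$ with probability at least $1-10^{-4}$.
\end{lemma}
\begin{proof}
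For unit vectors $u,v$, the sum $u^TL^TZRv=\sum_{i,j}(Lu)_i(Rv)_jZ_{ij}$ has coefficients whose squares add up to $1$. By Hoeffding's inequality, it exceeds $4\eta\sqrt{a+b}$ with probability at most $e^{-8(a+b)}$. The two unit spheres have $\frac14$-nets of sizes at most $9^a$ and $9^b$, and $\norm{L^TZR}_2$ is at most twice the maximum of the sum over these nets~\cite[Chapter~4]{Ver18}. So the failure probability is at most $(9e^{-8})^{a+b}<10^{-4}$.
\end{proof}

\section{Algorithm}

We now prove Theorem~\ref{thm:ub}. Assume $\epsilon\le1$, and let $s=\lceil Ck/\epsilon\rceil$ for a large constant $C$. If $s\ge\min\{n,m\}$, we can afford to read all of $A$ and compute $A_k$. Otherwise we run Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Sample, project and truncate}\label{alg:main}
\smallskip
\textbf{Input:} A distance matrix $A\in\R^{n\times m}$ and integers $k\le s<\min\{n,m\}$.
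\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\STATE Read a uniformly random row $i^*$ and column $j^*$. Set $a_i=A_{ij^*}+A_{i^*j^*}$ and $b_j=A_{i^*j}$. Define $W_{ij}=a_i+b_j$, $w=\norm W_F$ and $\eta=w/s$. If $w=0$, return zero.
\STATE Read $s$ independent columns, choosing $j$ with probability $\norm{W_{*,j}}_2^2/w^2$, and $s$ independent rows, choosing $i$ with probability $\norm{W_{i,*}}_2^2/w^2$. Find orthonormal $L\in\R^{n\times s}$ and $R\in\R^{m\times s}$ whose ranges contain these columns and these rows, respectively.
\STATE Independently, mark each entry of row $i$ with probability $\alpha_i=\min\{1,2a_i/\eta\}$, and each entry of column $j$ with probability $\beta_j=\min\{1,2b_j/\eta\}$. Let $p_{ij}=1-(1-\alpha_i)(1-\beta_j)$. Set $B_{ij}=A_{ij}/p_{ij}$ if $(i,j)$ is marked, and $B_{ij}=0$ otherwise.
\STATE Compute $X=(L^TBR)_k$, and return $LXR^T$ in factored form.
\end{algorithmic}
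\end{algorithm}

The first lemma is an entrywise version of the estimate in~\cite{IVWW19}.

\begin{lemma}\label{lem:env}
We have $0\le A_{ij}\le W_{ij}$ for all $i,j$, and $\E[w^2]\le9\fs A$.
\end{lemma}
\begin{proof}
The entry $W_{ij}$ is the length of the path $x_i,y_{j^*},x_{i^*},y_j$, which gives the first claim. Also $W_{ij}^2\le3(A_{ij^*}^2+A_{i^*j^*}^2+A_{i^*j}^2)$, and each of the three squares, summed over $i,j$, has expectation $\fs A$.
\end{proof}

Fix the outcome of Step~1. If $w=0$ then $A=0$ and we are done, so assume $w>0$. Let $M=L^TAR$. The second lemma applies the argument of~\cite{FKV04} on both sides.

\begin{lemma}\label{lem:span}
The nonnegative quantity $\fs{A_k}-\fs{M_k}$ has expectation at most $2kw^2/s$.
\end{lemma}
\begin{proof}
Nonnegativity holds because projections do not increase singular values. Fix an orthonormal $Y\in\R^{m\times k}$, and draw $j$ with probability $q_j=\norm{W_{*,j}}_2^2/w^2$. The matrix $A_{*,j}Y_{j,*}/q_j$ has mean $AY$. Since $\norm{A_{*,j}}_2^2\le q_jw^2$, its expected squared Frobenius norm is at most $w^2\fs Y=kw^2$. Its average over the $s$ sampled columns therefore estimates $AY$ with mean squared error at most $kw^2/s$. The columns of this average lie in the range of $L$, so
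\[ \fs{AY}-\E\fs{L^TAY}=\E\fs{AY-LL^TAY}\le kw^2/s . \]
Taking $Y$ to be the top $k$ right singular vectors of $A$ gives $\E\fs{(L^TA)_k}\ge\fs{A_k}-kw^2/s$.

Now fix $L$, and let $Y'$ be the top $k$ left singular vectors of $L^TA$. The same argument for the rows, with the orthonormal matrix $LY'$, gives
\[ \E\fs{M_k}\ge\E\fs{(LY')^TAR}\ge\fs{(LY')^TA}-kw^2/s=\fs{(L^TA)_k}-kw^2/s . \qedhere \]
\end{proof}

The third lemma is deterministic, and it bounds the cost of truncating a noisy copy of $M$.

\begin{lemma}\label{lem:trunc}
Let $M,N\in\R^{s\times s}$ and $\lambda=\sigma_k(M)$. Let $P$ and $Q$ be the orthogonal projections on the spans of the left and of the right singular vectors of $M$ with singular value at least $\lambda/2$. Then $X=(M+N)_k$ satisfies
\[ \fs{M-X}-\fs{M-M_k}\le64k\norm N_2^2+16k\lambda\norm{PNQ}_2 . \]
\end{lemma}
\begin{proof}
Let $\Delta=X-M_k$, and consider the affine function
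\[ f(Y)=\fs{Y-X}-\fs{Y-M_k}=\fs X-\fs{M_k}-2\ip Y\Delta . \]
We must bound $e=f(M)\ge0$. By the optimality of $X$ we have $f(M+N)\le0$, that is, $e\le2\ip N\Delta$.

Split $M=H+T$ with $H=PMQ$. The singular values of $2T$ are at most $\lambda$, so $M_k$ is a best rank-$k$ approximation of both $H$ and $H+2T$. Hence $f(H+2T)\ge0$. Since $M$ is the midpoint of $H$ and $H+2T$, Pythagoras' theorem gives
\[ 2e\ge f(H)=\fs{X-PXQ}+\left(\fs{H-PXQ}-\fs{H-M_k}\right)\ge\fs{X-PXQ}, \]
where the last step uses $\mathrm{rank}(PXQ)\le k$. Moreover, Claim~\ref{clm:basic} with $G=M$ and $Y=M_k$ gives $\norm\Delta_F\le\sqrt{2e}+\sqrt{8k}\,\lambda$.

Since $PM_kQ=M_k$, we have $\ip N\Delta=\ip N{X-PXQ}+\ip{PNQ}\Delta$. Both $X-PXQ$ and $\Delta$ have rank at most $2k$, so~\eqref{eq:dual} and $\norm{PNQ}_2\le\norm N_2$ yield
\[ e\le2\sqrt{2k}\left(\norm N_2\sqrt{2e}+\norm{PNQ}_2\bigl(\sqrt{2e}+\sqrt{8k}\,\lambda\bigr)\right)
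\le8\sqrt{ke}\,\norm N_2+8k\lambda\norm{PNQ}_2 . \]
The lemma follows from $8\sqrt{ke}\,\norm N_2\le\frac12e+32k\norm N_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Pythagoras' theorem, $\fs{A-LXR^T}=\fs A-\fs M+\fs{M-X}$. Therefore
\begin{equation}\label{eq:split}
\fs{A-LXR^T}-\fs{A-A_k}=\left(\fs{A_k}-\fs{M_k}\right)+\left(\fs{M-X}-\fs{M-M_k}\right).
\end{equation}
By Lemma~\ref{lem:span} and Markov's inequality, the first term is $O(kw^2/s)$ with probability $0.999$.

For the second term, fix Steps~1 and~2. Entry $(i,j)$ is marked with probability $p_{ij}\ge\max\{\alpha_i,\beta_j\}\ge\min\{1,W_{ij}/\eta\}$. Thus either $B_{ij}=A_{ij}$ surely, or both $A_{ij}$ and $B_{ij}$ lie in $[0,\eta]$. So $B-A$ has independent mean-zero entries bounded by $\eta$. We apply Lemma~\ref{lem:trunc} with $N=L^T(B-A)R$. The projections $P,Q$ are already fixed, and their common rank $d$ satisfies $\lambda\sqrt d\le2\norm M_F\le2w$. Two applications of Lemma~\ref{lem:noise} show that, with probability $0.999$,
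\[ \norm N_2^2=O(\eta^2s)=O(w^2/s)\qquad\text{and}\qquad\lambda\norm{PNQ}_2=O(\lambda\eta\sqrt d)=O(w^2/s). \]
So the second term of~\eqref{eq:split} is also $O(kw^2/s)$. By Lemma~\ref{lem:env}, $w^2=O(\fs A)$ with probability $0.999$. For large $C$ this proves~\eqref{eq:goal}.

It remains to count the cost. Steps~1 and~2 read at most $(s+1)(n+m)$ entries. The expected number of marks in Step~3 is at most
\[ \sum_{i,j}(\alpha_i+\beta_j)\le\frac2\eta\sum_{i,j}W_{ij}\le2s\sqrt{nm}\le s(n+m). \]
We abort if it is exceeded by a factor of $1000$, which keeps the total failure probability below $0.01$. The matrix $W$ is never formed, since all its row and column norms can be computed from $a$ and $b$ in time $O(n+m)$. The marks in each row or column are generated by jumps of geometrically distributed length, in time $\tilde O(1)$ per jump. Computing $L$, $R$, $L^TBR$, $X$ and the output factors takes time $O((n+m)s^2)$.
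\end{proof}

\begin{remark}[why entries are sampled]\label{rem:gap}
Theorem~2.1 of~\cite{IVWW19} asserts that from $O(k/\epsilon)$ rows of any matrix $A$, sampled by squared norm, one can compute $U$ such that~\eqref{eq:goal} holds with $V=AU^T$. At this sample size, \cite{FKV04} shows only that a good $U$ \emph{exists} in the span of the sample, and the stronger assertion fails. Take $k=1$ and $n$ large, and let the rows be $(1,0)$ and $(0,1)$ in random order, in proportions $\frac12+\gamma$ and $\frac12-\gamma$, where $\gamma=\pm2\epsilon$. If $U$ is a multiple of the unit vector $(u_1,u_2)$, the error is at least $n(\frac12-\gamma(u_1^2-u_2^2))$, whereas~\eqref{eq:goal} allows $n(\frac12-\epsilon)$. So a valid $U$ reveals the sign of $\gamma$, which takes $\Omega(1/\epsilon^2)$ sampled rows. In Algorithm~\ref{alg:main}, Step~3 supplies the missing information within the same budget.
\end{remark}

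\section{Lower Bound}

We prove Theorem~\ref{thm:lb} for the general and the symmetric case together.

\subsection{Hard Distribution}

For a large constant $C$, define $\delta>0$ by
\[ \delta^2=\min\left\{\tfrac1{36},\;C(\epsilon+k/m)\right\}. \]
Let $(n',m',h)$ be $(n,m,k)$ in the general case and $(\lfloor n/2\rfloor,\lceil n/2\rceil,\lceil k/2\rceil)$ in the symmetric case. In both cases $h\le m'$, $n'm'\ge nm/6$ and $t:=n'h\ge nk/6$.

\paragraph{The planted matrix.}
Divide the indices $1,\ldots,m'$ into $h$ groups, each of size at least $m'/(2h)$. Draw $t$ independent uniform signs $\theta\in\{\pm1\}^{n'\times h}$, and define $G\in\R^{n'\times m'}$ by
\[ G_{ij}=\tfrac32+\delta\,\theta_{i\ell}\qquad\text{for $j$ in group $\ell$}. \]
In the general case let $M^\theta=G$, which has rank at most $k$. In the symmetric case, let $g$ be the first column of $G$, let $\one\in\R^{m'}$ be the all-ones vector, and let
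\[ M^\theta=\begin{bmatrix}\frac23gg^T&G\\G^T&\frac32\one\one^T\end{bmatrix}
=\frac23\begin{bmatrix}g\\\frac32\one\end{bmatrix}\begin{bmatrix}g\\\frac32\one\end{bmatrix}^T
+\begin{bmatrix}0&G-g\one^T\\(G-g\one^T)^T&0\end{bmatrix}. \]
Since $G-g\one^T$ has at most $h-1$ distinct nonzero columns, $M^\theta$ has rank at most $2h-1\le k$. In both cases every entry of $M^\theta$ is within $3\delta\le\frac12$ of $\frac32$, and takes at most three values as $\theta$ varies.

\paragraph{The input.}
Call all entries \emph{free} in the general case, and those above the diagonal in the symmetric case. If $\delta<\frac16$, draw the free entries $A_{ij}$ independently from $\{1,2\}$ with means $M^\theta_{ij}$. If $\delta=\frac16$, set them equal to $M^\theta_{ij}$; this covers the range where $k$ is comparable to $m$. In the symmetric case, complete $A$ by symmetry and a zero diagonal.

Every such $A$ is a distance matrix. Indeed, give distance $1$ to each pair of distinct points whose distance is not specified by $A$. Then all nonzero distances lie in $[1,2]$, so the triangle inequality holds.

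\subsection{Invoking the Algorithm}

Say that a matrix $X$ is \emph{near} $\theta$ if $\fs{X-M^\theta}\le\delta^2n'm'/8$. We show that a valid output is near the hidden signs, and that this is unlikely to happen by chance.

\begin{lemma}\label{lem:near}
For every $\theta$, with probability at least $0.99$ over $A$, every product $X=VU$ that satisfies~\eqref{eq:goal} is near $\theta$.
\end{lemma}
\begin{proof}
Since $M^\theta$ has rank at most $k$ and $\fs A\le4nm$, we have $\fs{A-X}\le\fs{A-M^\theta}+4\epsilon nm$. Claim~\ref{clm:basic} gives
\[ \fs{X-M^\theta}\le8\epsilon nm+8k\norm{A-M^\theta}_2^2 , \]
and it suffices to bound the right-hand side by $\delta^2nm/48$.

If $\delta<\frac16$, then $\norm{A-M^\theta}_2=O(\sqrt n)$ with probability $0.99$ by Lemma~\ref{lem:noise}. (In the symmetric case, apply the lemma to the strictly upper triangular part; the diagonal adds at most $2$.) The right-hand side is then $O((\epsilon+k/m)nm)=O(\delta^2nm/C)$, which suffices for large $C$. If $\delta=\frac16$, then $\norm{A-M^\theta}_2\le2$. The right-hand side is then at most $(8\epsilon_0+32/n_0)nm$, which suffices for small $\epsilon_0$ and large $n_0$.
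\end{proof}

\begin{lemma}\label{lem:few}
Every fixed matrix $X$ satisfies $\Pr_\theta[X\text{ is near }\theta]\le e^{-t/8}$.
\end{lemma}
\begin{proof}
Look at $X$ in the positions occupied by $G$. Guess $\theta_{i\ell}$ to be the sign of the average of $X-\frac32$ over row $i$ and group $\ell$, breaking ties by $+1$. If the guess is wrong, the average of $X-M^\theta$ over these entries has magnitude at least $\delta$, so they contribute at least $\delta^2m'/(2h)$ to $\fs{X-M^\theta}$. Hence if $X$ is near $\theta$, at most $t/4$ of the $t$ guesses are wrong. The guesses are fixed and $\theta$ is uniform, so Hoeffding's inequality bounds the probability of this by $e^{-t/8}$.
\end{proof}

\subsection{Counting Transcripts}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose the algorithm reads at most $\bar q$ entries in expectation on every input. Cut it off after $q=\lfloor10\bar q\rfloor$ queries. By Markov's inequality and Lemma~\ref{lem:near}, its output is near $\theta$ with probability at least $\frac23-0.1-0.01>\frac12$. Fix its random coins so that this remains true. We may assume that it queries only free entries, and none of them twice. Pad its sequence of answers with fair coin tosses to length exactly $q$, and call the result the \emph{transcript}.

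A transcript $\tau$ determines the output $X_\tau$. Let $p_\theta(\tau)$ be its probability given $\theta$, and let $K$ be the number of possible transcripts. We claim that for every $\theta$,
\begin{equation}\label{eq:collide}
K\sum_\tau p_\theta(\tau)^2\le(1+72\delta^2)^q .
\end{equation}
If $\delta<\frac16$, then $K\le2^q$. Given $\theta$ and the previous answers, the next answer takes its two values with probabilities $\frac12\pm\mu$ for some $|\mu|\le3\delta$. The squares of these probabilities sum to at most $\frac12+18\delta^2$, so by induction $\sum_\tau p_\theta(\tau)^2\le(\frac12+18\delta^2)^q$. If $\delta=\frac16$, then the sum is at most $1$ and $K\le3^q=(1+72\delta^2)^q$. This proves~\eqref{eq:collide}.

By Cauchy--Schwarz, Lemma~\ref{lem:few} and~\eqref{eq:collide},
\[ \frac14\le\Bigl(\E_\theta\sum_{\tau:\,X_\tau\text{ near }\theta}p_\theta(\tau)\Bigr)^2
\le\Bigl(\E_\theta\sum_\tau p_\theta(\tau)^2\Bigr)\sum_\tau\Pr_\theta[X_\tau\text{ is near }\theta]
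\le e^{72\delta^2q-t/8}. \]
For large $n_0$ we have $t\ge32$, and so $72\delta^2q\ge t/16$. Since $t\ge nk/6$ and $\delta^2\le C(\epsilon+k/m)$,
\[ \bar q\ge\frac q{10}=\Omega\Bigl(\frac{nk}{\epsilon+k/m}\Bigr)=\Omega\bigl(n\min\{k/\epsilon,m\}\bigr). \qedhere \]
\end{proof}

\end{document}
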